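\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Rigidity of area-minimising hypersurfaces]{Area Comparison and Rigidity of \\ Area-Minimising Hypersurfaces in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the area comparison and splitting theorems of Micallef and Moraru \cite{MM} to all dimensions and all signs of the scalar curvature, and we determine exactly for which hypersurfaces they hold. A closed, two-sided, locally area-minimising Einstein hypersurface has a product neighbourhood whenever its scalar curvature is a lower bound for that of the ambient manifold. No assumption is made on the ambient Ricci curvature, the Yamabe invariant or the stability of the Einstein metric. For a general induced metric the sharp lower bound is the first eigenvalue of $-2\Delta+S$, where $S$ is the intrinsic scalar curvature, and rigidity holds if and only if the metric is quasi-Einstein with parameter two. We also prove a comparison theorem of Heintze-Karcher type for Einstein hypersurfaces of arbitrary mean curvature.
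\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $\Sigma$ be a closed, two-sided, area-minimising surface in a 3-manifold $M$ whose scalar curvature $R$ is at least $R_0$. The argument of Schoen and Yau \cite{SY} gives $R_0|\Sigma|\leqslant 4\pi\chi(\Sigma)$, and equality forces $M$ to be a product near $\Sigma$. This was proved by Cai and Galloway \cite{CG} for $R_0=0$, by Bray, Brendle and Neves \cite{BBN} for $R_0>0$ and by Nunes \cite{N} for $R_0<0$. Micallef and Moraru traced all three results to one scalar curvature analogue of the Heintze-Karcher theorem \cite{HK}. By Theorem 2 of \cite{MM}, if $\Sigma$ is totally geodesic, and $R=R_0$ and $Ric(\nu,\nu)=0$ along $\Sigma$, then the nearby constant mean curvature surfaces have no more area than $\Sigma$. Their proof depends on the Gauss-Bonnet theorem, and they left open what happens in higher dimensions.

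The extensions known to us are of two kinds. In the first, $\Sigma$ carries no metric of positive scalar curvature and the Yamabe invariant $\sigma(\Sigma)\leqslant0$ replaces the Euler characteristic. Cai \cite{Cai} treated the case $R_0=0$. Moraru \cite{Mo} treated the case $R_0<0$, assuming that the induced metric attains $\sigma(\Sigma)$, and he gave examples showing that the hypotheses of \cite{MM} alone do not suffice. In the second kind $R_0>0$, but the Ricci curvature of $M$ is assumed to be nonnegative. See Barros, Cruz, Batista and Sousa \cite{BCBS}, Mendes \cite{Me}, Deng \cite{De} and, for free boundaries, Lee \cite{Lee}. In the equality cases of all these results $\Sigma$ is Einstein. One is led to ask whether the Einstein condition is enough by itself, and whether it is necessary.

Throughout, $n\geqslant2$ and $\Sigma^n$ is a closed, connected hypersurface immersed in $(M^{n+1},g)$, with unit normal $\nu$, second fundamental form $B$, mean curvature $H=\tr B$ and induced metric $g_0$. We call $\Sigma$ \emph{locally area-minimising} if no sufficiently $C^2$-small normal graph over it has less area. For a metric $\gamma$ on $\Sigma$, let $S_\gamma$ be its scalar curvature and let $\lambda(\gamma)$ be the first eigenvalue of $-2\Delta_\gamma+S_\gamma$. We write $\lambda:=\lambda(g_0)$ and denote by $\phi$ the positive eigenfunction with $\int_\Sigma\phi^2=|\Sigma|$. If $S_{g_0}$ is constant, then $\lambda=S_{g_0}$ and $\phi\equiv1$.

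Suppose that $\Sigma$ is minimal and stable. The Gauss equation
\begin{equation}\label{Gauss}
2Ric(\nu,\nu)=R-S_{g_0}+H^2-|B|^2
\end{equation}
and the stability inequality, applied to $\phi$, give
\begin{equation}\label{stab}
\int_\Sigma(R-\lambda+|B|^2)\,\phi^2\,dA\leqslant0.
\end{equation}
So $\inf_MR\leqslant\lambda$. This bound is attained, for every $g_0$, by the metric
\begin{equation}\label{model}
\phi^2dt^2+g_0\quad\text{on }\Sigma\times\R,
\end{equation}
which has scalar curvature $\lambda$ and area-minimising slices. The borderline case is therefore $R\geqslant\lambda$, and then \eqref{stab} shows that
\begin{enumerate}
\item[(i)] $\Sigma$ is totally geodesic, and
\item[(ii)] $R=\lambda$ along $\Sigma$.
\end{enumerate}
By \eqref{Gauss}, the hypotheses of \cite{MM} amount to $R\geqslant\lambda$, (i), (ii) and the constancy of $S_{g_0}$. As in \cite{ACG}, \cite{BBN} and \cite{N}, conditions (i) and (ii) provide a foliation.

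\begin{prop}\label{cmc}
If $\Sigma$ satisfies (i) and (ii), then there is a smooth function $w\colon\Sigma\times(-\ep,\ep)\to\R$ with $w(\cdot,0)=0$ and $\rd_tw(\cdot,0)=\phi$ such that each
\[
\Sigma_t:=\{\exp_x(w(x,t)\nu(x)):x\in\Sigma\}
\]
has constant mean curvature $H(t)$.
\end{prop}

We shall say that $g_0$ is \emph{quasi-Einstein} if the trace-free tensor
\begin{equation}\label{QE}
T:=Ric_{g_0}-\frac2\phi\nabla^2\phi-\frac\lambda n\,g_0
\end{equation}
vanishes. This is the $m$-quasi-Einstein equation of \cite{CSW} with $m=2$. It says that $g_0+\phi^2g_F$ is Einstein for a suitable surface $(F,g_F)$ of constant curvature. Every Einstein metric is quasi-Einstein. The converse holds if $S_{g_0}$ is constant, if $\lambda\leqslant0$ \cite{KK}, or if $n=2$ \cite{CSW}. It fails in general, since B\"ohm's Einstein metrics \cite{Bo} on $S^n\times S^2$, $3\leqslant n\leqslant7$, give quasi-Einstein metrics on $S^n$ with nonconstant $\phi$.

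\begin{thm}\label{areadec}
Suppose that $g_0$ is quasi-Einstein, that $R\geqslant\lambda$ near $\Sigma$ and that (i) and (ii) hold. Let $A(t)$ be the area of $\Sigma_t$. Then there are $c,\delta>0$ such that, for $|t|<\delta$,
\begin{equation}\label{deficit}
A(t)\leqslant A(0)-c\int_0^t(t-s)\int_{\Sigma_s}\big(|B|^2+R-\lambda\big)\,dA\,ds\leqslant A(0).
\end{equation}
If $A(t)=A(0)$ for some $0<|t|<\delta$, then the region between $\Sigma$ and $\Sigma_t$ is isometric to a slab in \eqref{model}.
\end{thm}

The corresponding splitting theorem contains Theorem 3 of \cite{MM} and the splitting theorems of \cite{Cai} and \cite{Mo}.

\begin{thm}\label{mainthm}
Suppose that $g_0$ is quasi-Einstein and that $R\geqslant\lambda$ on $M$.
\begin{enumerate}
\item If $\Sigma$ is locally area-minimising, then its immersion extends to a local isometry $(\Sigma\times(-\delta,\delta),\phi^2dt^2+g_0)\to M$ for some $\delta>0$. If $\Sigma$ is embedded, this map is an isometry onto a neighbourhood of $\Sigma$.
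\item If $M$ is complete and connected and $\Sigma$ minimises area in its homotopy class, then the immersion extends to a Riemannian covering $(\Sigma\times\R,\phi^2dt^2+g_0)\to M$.
\end{enumerate}
In particular, if $g_0$ is Einstein and $R\geqslant S_{g_0}$, these conclusions hold with the product metric $dt^2+g_0$.
\end{thm}

Both theorems fail for every other metric, even on a closed manifold.

\begin{thm}\label{converse}
Let $(\Sigma,g_0)$ be a closed, connected Riemannian manifold which is not quasi-Einstein. Then there is a metric on $\Sigma\times S^1$ such that
\begin{enumerate}
\item $\Sigma\times\{0\}$ is totally geodesic and has induced metric $g_0$,
\item $R\geqslant\lambda$, with equality precisely on $\Sigma\times\{0\}$, and
\item every other closed embedded hypersurface in the mod $2$ homology class of $\Sigma\times\{0\}$ has strictly larger area.
\end{enumerate}
\end{thm}

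Thus area comparison and splitting hold in every ambient manifold with $R\geqslant\lambda$ if and only if $g_0$ is quasi-Einstein. Under the hypotheses of \cite{MM}, in any dimension, they hold if and only if $g_0$ is Einstein.

As an application, the assumption $Ric\geqslant0$ can be removed from the rigidity theorems of \cite{BCBS}, \cite{De} and \cite{Me}. The two inequalities below are already known.

\begin{cor}\label{spheres}
Let $R\geqslant n(n-1)$ and let $\Sigma$ be locally area-minimising.
\begin{enumerate}
\item If $\Sigma$ is Einstein, then $|\Sigma|\leqslant|S^n|$.
\item If $n=4$, then $|\Sigma|\leqslant|S^4|+\frac1{12}\int_\Sigma|\mathring{Ric}_{g_0}|^2\,dA$.
\end{enumerate}
If equality holds in either case, then $\Sigma$ is the unit sphere and the conclusions of Theorem \ref{mainthm} hold with the product metric.
\end{cor}

The Heintze-Karcher theorem is not restricted to minimal hypersurfaces, and for Einstein hypersurfaces we can dispense with (i) and (ii) as well. Given an Einstein metric $g_0$ and real numbers $H_0$ and $R_0$, there is, for small $s$, a unique metric
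\begin{equation}\label{Kottler}
ds^2+r(s)^2g_0,\qquad r(0)=1,\quad nr'(0)=H_0,
\end{equation}
of constant scalar curvature $R_0$. These metrics include cylinders, cusps, the space forms and the Schwarzschild-(anti-)de Sitter metrics. Let $A_*(V)$ be the area of the slice $\{s=s_V\}$, where $\{0\leqslant s\leqslant s_V\}$ has volume $V$.

\begin{thm}\label{general}
Suppose that $g_0$ is Einstein, that $H\leqslant H_0$ on $\Sigma$ and that $R\geqslant R_0$ near $\Sigma$. Then a collar on the side of $\Sigma$ into which $\nu$ points has a smooth foliation by normal graphs $\Sigma_V$, $0\leqslant V<\delta$, such that $\Sigma$ and $\Sigma_V$ enclose volume $V$ and
\[
|\Sigma_V|\leqslant A_*(V).
\]
If equality holds for some $V>0$, then the enclosed region is isometric to the corresponding region of \eqref{Kottler}.
\end{thm}

For $n=2$, closely related comparisons based on the Hawking mass are due to Bray \cite{Br} and to M\'aximo and Nunes \cite{MN}. If $g_0$ is Ricci-flat, $R_0=-n(n+1)$ and $H_0=\pm n$, then $A_*(V)=|\Sigma|\pm nV$. So the splitting $dt^2+e^{2t}g_0$ of Andersson, Cai and Galloway (Theorem 2.3 in \cite{ACG}) holds near every Ricci-flat local minimiser of area minus $n$ times volume, whether or not $\Sigma$ admits positive scalar curvature. We do not address the necessity of the Einstein condition in Theorem \ref{general} for general $H_0$ and $R_0$.

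Like \cite{MM} and \cite{Mo}, we integrate the Jacobi equation over the leaves of a foliation, and like \cite{Mo} we use a weight. Those proofs work because $g_0$ \emph{maximises} a curvature functional. Here $g_0$ is only a critical point, and it may be unstable, as the product metric on $S^2\times S^2$ is. We show that the resulting loss is at most a constant times $\|g_t-g_0\|_{L^2}^2$, where $g_t$ is the metric of $\Sigma_t$, with no derivatives appearing. Since $\rd_tg_t$ is proportional to $B$, this loss is absorbed in a thin collar by the term $|B|^2$ of the Jacobi equation, which the earlier comparison arguments discard. Second order expansions in divergence-free gauge, which we use for the first step, are a standard tool in scalar curvature rigidity; see \cite{FM}, \cite{DWW} and \cite{BM}. The metric in Theorem \ref{converse} is modelled on the collars of Mantoulidis and Schoen \cite{MS}.

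\section{The proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line. In local arguments we pull $g$ back by the normal exponential map and regard $\Sigma$ as embedded.

Using the orthogonal trajectories of a foliation $\Sigma_t$ with $\Sigma_0=\Sigma$, we can write $g=\rho^2dt^2+g_t$, where $\rho>0$ is the lapse function. Then
\[
\rd_tg_t=2\rho B,\qquad \rd_t\,dA=\rho H\,dA,\qquad
\rd_tH=-\Delta\rho-(Ric(\nu,\nu)+|B|^2)\rho .
\]
By the Gauss equation, the last identity is
\begin{equation}\label{Jacobi}
\frac2\rho\,\rd_tH=-\frac2\rho\,\Delta\rho+S_{g_t}-R-H^2-|B|^2.
\end{equation}
For any smooth function $u$ on $\Sigma_t$ we have
\[
-\int\frac{u^2}{\rho}\Delta\rho=\int|\nabla u|^2-\int|\nabla u-u\nabla\log\rho|^2,
\]
and therefore
\begin{equation}\label{test}
\int_{\Sigma_t}\frac{2u^2}{\rho}\,\rd_tH\,dA\leqslant
\int_{\Sigma_t}\Big\{2|\nabla u|^2+\big(S_{g_t}-R-H^2-|B|^2\big)u^2\Big\}dA.
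\end{equation}

To choose $u$, we study the functional
\[
\E(\gamma,u):=\int_\Sigma\big\{2|\nabla u|_\gamma^2+(S_\gamma-\lambda)u^2\big\}\,dA_\gamma,
\]
in which $\lambda=\lambda(g_0)$ is fixed. At $(g_0,\phi)$ both $\E$ and its derivative in $u$ vanish. The linearisation of the scalar curvature is $h\mapsto\dv\dv h-\Delta\tr h-\langle Ric_{g_0},h\rangle$. Hence the derivative of $\E$ in $\gamma$ is $h\mapsto\int\langle E,h\rangle$, where
\begin{align*}
E={}&-2\,d\phi\otimes d\phi-\phi^2Ric_{g_0}+\nabla^2(\phi^2)\\
&+\big\{|\nabla\phi|^2-\Delta(\phi^2)+\tfrac12(S_{g_0}-\lambda)\phi^2\big\}g_0.
\end{align*}
Since $(S_{g_0}-\lambda)\phi=2\Delta\phi$, this simplifies to
\begin{equation}\label{gradient}
E=-\phi^2T-\kappa g_0,\qquad\kappa:=\phi\Delta\phi+|\nabla\phi|^2+\tfrac\lambda n\phi^2.
\end{equation}
The diffeomorphism invariance of $\E$ gives $\dv E=0$. So, if $g_0$ is quasi-Einstein, $\kappa$ is constant (cf.\ \cite{KK}) and $(g_0,\phi)$ is a critical point of
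\[
\F(\gamma,u):=\E(\gamma,u)+2\kappa|\Sigma|_\gamma.
\]

We shall also need an interpolation inequality. For a smooth tensor field $U$ on $(\Sigma,g_0)$, integration by parts gives
\[
\int|\nabla U|^4\leqslant C\int|U||\nabla U|^2|\nabla^2U|
\leqslant C\|U\|_{C^2}\|U\|_{L^2}\|\nabla U\|_{L^4}^2,
\]
so that
\begin{equation}\label{GN}
\|\nabla U\|_{L^4}^2\leqslant C\|U\|_{C^2}\|U\|_{L^2}.
\end{equation}

The following lemma takes the place of the Gauss-Bonnet theorem.

\begin{lem}\label{key}
Let $g_0$ be quasi-Einstein and fix $0<\alpha<1$. There is a linear map $h\mapsto v$, from smooth symmetric $2$-tensors to smooth functions, with
\begin{equation}\label{vbounds}
\|v\|_{L^2}\leqslant C\|h\|_{L^2},\qquad\|v\|_{C^2}\leqslant C\|h\|_{C^{2,\alpha}},
\end{equation}
such that, whenever $\|h\|_{C^{2,\alpha}}$ is sufficiently small,
\[
\E(g_0+h,\phi+v)\leqslant-2\kappa\big(|\Sigma|_{g_0+h}-|\Sigma|_{g_0}\big)+C\|h\|_{L^2}^2.
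\]
\end{lem}

\begin{proof}
Norms and covariant derivatives are those of $g_0$ unless we indicate otherwise. Put $p_0:=(g_0,\phi)$. For a pair $U=(h,v)$, write $\gamma=g_0+h$, $u=\phi+v$ and $Q(U):=\frac12d^2\F_{p_0}(U,U)$. Let
\begin{align*}
\Gamma^k_{ij}&:=\tfrac12\gamma^{kl}(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij}),&
W^k&:=\gamma^{ij}\Gamma^k_{ij}-\gamma^{kj}\Gamma^i_{ij}.
\end{align*}
The formula relating the curvatures of two connections gives
\[
S_\gamma=\tr_\gamma Ric_{g_0}+\dv_\gamma W+\gamma^{ij}\big(\Gamma^k_{il}\Gamma^l_{kj}-\Gamma^k_{kl}\Gamma^l_{ij}\big).
\]
After one integration by parts we obtain
\begin{multline}\label{firstorder}
\F(\gamma,u)=\int_\Sigma\Big\{2|\nabla u|_\gamma^2-2u\,W(u)
+u^2\gamma^{ij}\big(\Gamma^k_{il}\Gamma^l_{kj}-\Gamma^k_{kl}\Gamma^l_{ij}\big)\\
+(\tr_\gamma Ric_{g_0}-\lambda)u^2+2\kappa\Big\}\,dA_\gamma.
\end{multline}

\medskip
\noindent\textbf{Claim 1: }If $\|U\|_{C^2}$ is small, then $\F(p_0+U)\leqslant\F(p_0)+Q(U)+C\|U\|_{L^2}^2$.

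\begin{proof}[Proof of Claim 1]
With respect to $dA_{g_0}$, the integrand in \eqref{firstorder} is a polynomial of degree two in $\nabla U$ whose coefficients are smooth functions of $x\in\Sigma$ and $U$. It therefore differs from its second order Taylor polynomial by at most $C(|U|^3+|U|^2|\nabla U|+|U||\nabla U|^2)$. By \eqref{GN},
\[
\int|U||\nabla U|^2\leqslant\|U\|_{L^2}\|\nabla U\|_{L^4}^2\leqslant C\|U\|_{C^2}\|U\|_{L^2}^2,
\]
and the other two terms clearly obey the same bound. The linear term integrates to zero because $p_0$ is critical.
\end{proof}

\noindent\textbf{Claim 2: }If $\dv h=0$, then $Q(h,-\frac12\phi\tr h)\leqslant C\|h\|_{L^2}^2$.

\begin{proof}[Proof of Claim 2]
Put $\theta:=\tr h$. Write $\simeq$ for equality up to an error bounded by $C\int(|U|^2+|U||\nabla U|)$. Only the terms of \eqref{firstorder} that are quadratic in $\nabla U$ then matter. To leading order, $W=\dv h-\nabla\theta$ and
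\begin{align*}
\gamma^{ij}\Gamma^k_{il}\Gamma^l_{kj}&=-\tfrac14|\nabla h|^2+\tfrac12\nabla_lh_{ik}\nabla_kh_{il},\\
\gamma^{ij}\Gamma^k_{kl}\Gamma^l_{ij}&=\tfrac12\langle\nabla\theta,\dv h\rangle-\tfrac14|\nabla\theta|^2.
\end{align*}
Integrating by parts twice and commuting derivatives shows that
\[
\int\phi^2\nabla_lh_{ik}\nabla_kh_{il}\simeq\int\phi^2|\dv h|^2=0.
\]
Hence
\[
Q(h,v)\simeq\int\Big\{2|\nabla v|^2+2\phi\langle\nabla\theta,\nabla v\rangle
+\tfrac14\phi^2|\nabla\theta|^2-\tfrac14\phi^2|\nabla h|^2\Big\}.
\]
For $v=-\frac12\phi\theta$ this yields
\[
Q(h,v)\leqslant-\frac14\int\phi^2\big(|\nabla\theta|^2+|\nabla h|^2\big)+C\int\big(|h|^2+|h||\nabla h|\big),
\]
and the claim follows from Young's inequality.
\end{proof}

Now let $h$ be arbitrary. The operator $X\mapsto\dv(L_Xg_0)$ on vector fields is elliptic and self-adjoint, and its kernel consists of the Killing fields. This gives the $L^2$-orthogonal Berger-Ebin decomposition \cite{BE}
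\[
h=k+L_Xg_0,\qquad\dv k=0,
\]
where $X$ is orthogonal to the Killing fields. Orthogonality, the spectral gap of the operator and the Schauder estimates give
\[
\|k\|_{L^2}\leqslant\|h\|_{L^2},\quad
\|X\|_{L^2}\leqslant C\|L_Xg_0\|_{L^2}\leqslant C\|h\|_{L^2},\quad
\|X\|_{C^{3,\alpha}}\leqslant C\|h\|_{C^{2,\alpha}}.
\]
So $v:=-\frac12\phi\tr k+X(\phi)$ satisfies \eqref{vbounds}.

By diffeomorphism invariance, $d\F_p(L_Xp)=0$ for every pair $p=(\gamma,u)$. Differentiating this at the critical point $p_0$ shows that $L_Xp_0=(L_Xg_0,X(\phi))$ lies in the kernel of $d^2\F_{p_0}$. Thus, by Claim 2,
\[
Q(h,v)=Q(k,-\tfrac12\phi\tr k)\leqslant C\|h\|_{L^2}^2.
\]
Claim 1 and \eqref{vbounds} now prove the lemma.
\end{proof}

The next lemma absorbs the error term.

\begin{lem}\label{ode}
Let $D\geqslant0$, $\xi>0$, $\beta_1$ and $\beta_2$ be continuous on $[0,\ep]$, and put $G(t):=\int_0^tD$. Suppose that $a,b\in C^1[0,\ep]$ vanish at $0$ and satisfy
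\[
a'\leqslant\xi b+CtG,\qquad b'\leqslant\beta_1a+\beta_2b+CtG-cD.
\]
Then there are $c',\delta>0$ such that $a(t)\leqslant-c'\int_0^t(t-s)D(s)\,ds$ for $0\leqslant t<\delta$.
\end{lem}

\begin{proof}
Fix $t_1\in(0,\delta)$ and solve the adjoint system
\[
p'=-\beta_1q,\qquad q'=-\xi p-\beta_2q,\qquad p(t_1)=1,\quad q(t_1)=0.
\]
Put $c_1:=\frac14\min\xi$. If $\delta$ is small, independently of $t_1$, then $\frac12\leqslant p\leqslant2$ and $c_1(t_1-t)\leqslant q\leqslant1$ on $[0,t_1]$. Consequently
\[
(pa+qb)'\leqslant3CtG-cc_1(t_1-t)D.
\]
Since $\int_0^{t_1}G=\int_0^{t_1}(t_1-t)D\,dt$, integration gives
\[
a(t_1)\leqslant(3Ct_1-cc_1)\int_0^{t_1}(t_1-t)D\,dt.
\]
It remains to take $\delta<cc_1/(6C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cmc}]
Let $\mathcal H(w)$ be the mean curvature of the normal graph of $w$. By (i), (ii) and \eqref{Gauss}, its linearisation at $0$ is $L:=\frac12(-2\Delta+S_{g_0}-\lambda)$, whose kernel is spanned by $\phi$. Consider the map
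\[
C^{2,\alpha}\times\R\to C^{0,\alpha}\times\R,\qquad
(w,\mu)\mapsto\Big(\mathcal H(w)-\mu,\int_\Sigma\phi w\Big).
\]
Its derivative at the origin is invertible, because $\int\phi\neq0$ means that nonzero constants are not in the range of $L$. Let $(w(\cdot,t),H(t))$ be the preimage of $(0,t\int\phi^2)$ given by the inverse function theorem. Its derivative at $t=0$ is $(\phi,0)$, and $w$ is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{areadec}]
Since $\phi>0$, the $\Sigma_t$ foliate a neighbourhood of $\Sigma$. By reversing $\nu$ if necessary, it suffices to consider $t\in[0,\ep]$ with $\ep$ small. Put
\[
a(t):=A(t)-A(0),\quad D(t):=\int_{\Sigma_t}(|B|^2+R-\lambda)\,dA,\quad G(t):=\int_0^tD.
\]
The tensor $h_t:=g_t-g_0=\int_0^t2\rho B\,ds$ tends to zero in $C^{2,\alpha}$ as $t\to0$, and the Cauchy-Schwarz inequality gives
\[
\|h_t\|_{L^2}^2\leqslant CtG(t).
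\]
Let $u_t:=\phi+v(h_t)$ be given by Lemma \ref{key}. By \eqref{vbounds}, $u_t$ is continuous in $t$ and bounded above and below by positive constants. As $H$ depends only on $t$, \eqref{test} and Lemma \ref{key} imply
\begin{align*}
2H'(t)\int_{\Sigma_t}\frac{u_t^2}{\rho}\,dA
&\leqslant\E(g_t,u_t)-\int_{\Sigma_t}(|B|^2+R-\lambda)\,u_t^2\,dA\\
&\leqslant-2\kappa a+CtG-cD.
\end{align*}
Thus, with $\xi:=\int_{\Sigma_t}\rho\,dA$ and $\beta_1:=-\kappa\big/\int_{\Sigma_t}u_t^2\rho^{-1}dA$, we have
\[
a'=\xi H,\qquad H'\leqslant\beta_1a+CtG-cD.
\]
Lemma \ref{ode}, with $b=H$, gives \eqref{deficit}.

If $A(t_1)=A(0)$ for some $t_1\in(0,\delta)$, then $D=0$ on $[0,t_1]$. On this interval $B=0$, $R=\lambda$ and $g_t=g_0$, so \eqref{Jacobi} reads $-2\Delta\rho+S_{g_0}\rho=\lambda\rho$. The first eigenvalue is simple, and hence $\rho=f(t)\phi$ for a positive function $f$. In the variable $\int_0^tf$, the metric is \eqref{model}.
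\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(1) By \eqref{stab}, $\Sigma$ satisfies (i) and (ii). Theorem \ref{areadec} and the minimising property give $A(t)=A(0)$ for all small $|t|$. The last paragraph of the preceding proof then applies on both sides of $\Sigma$.

(2) We use a continuation argument, as in \cite{BBN} and \cite{N}. Let $I\ni0$ be a maximal open interval for which the map in (1) extends to a local isometry $\Phi\colon\Sigma\times I\to M$, and suppose that $t_+:=\sup I$ is finite. The metric \eqref{model} is complete and has positive injectivity radius. Along each of its geodesics $\phi^2\dot t$ is constant, so $t$ is monotone and slabs are convex. For $y\in\Sigma\times I$, the map $\exp_{\Phi(y)}\circ\,d\Phi_y\circ\exp_y^{-1}$ is defined on a ball of fixed radius about $y$, because $M$ is complete. By convexity it agrees with $\Phi$ wherever both are defined. Hence $\Phi$ extends smoothly, as a local isometry, up to $t=t_+$.

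Now $\Phi(\cdot,t_+)$ is a two-sided isometric immersion of $(\Sigma,g_0)$ homotopic to the given one, so it too minimises area. By (1) it extends to a local isometry on $\Sigma\times(t_+-\delta,t_++\delta)$. With the appropriate choice of normal, this map has the same differential as $\Phi$ along $\Sigma\times\{t_+\}$, and so the two agree on their overlap. This contradicts maximality. The same argument applies to $\inf I$, so $I=\R$. Finally, a local isometry from a complete manifold to a connected one is a covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Regard $T\not\equiv0$ as a trace-free symmetric endomorphism and put
\[
\gamma_s:=e^{2s^2/n}\,g_0(e^{-sT}\cdot\,,\cdot).
\]
Then $dA_{\gamma_s}=e^{s^2}dA_{g_0}$ and $\rd_s\gamma_s=-T$ at $s=0$. Since $\lambda(\gamma_s)$ is simple, it depends smoothly on $s$, as does its normalised positive eigenfunction $\phi_s$. Differentiating $\E(\gamma_s,\phi_s)=(\lambda(\gamma_s)-\lambda)\int\phi_s^2\,dA_{\gamma_s}$ and using \eqref{gradient}, we find
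\[
\frac{d}{ds}\Big|_{s=0}\lambda(\gamma_s)=\frac1{|\Sigma|}\int_\Sigma\phi^2|T|^2\,dA>0.
\]
So $\lambda(\gamma_s)\geqslant\lambda+c_0s$ for small $s\geqslant0$, where $c_0>0$.

For $t\in S^1=\R/2\pi\mathbb Z$, let $s(t):=\ep(1-\cos t)$ and
\[
g:=\phi_{s(t)}^2\,dt^2+\gamma_{s(t)}.
\]
The slices have $B=s'\rd_s\gamma_s/(2\phi_s)$ and $H=2ss'/\phi_s$, which gives (1). Moreover $(s')^2\leqslant2\ep s$ and $|s''|\leqslant\ep$, so
\[
|B|^2+H^2+|\rd_tH|\leqslant C\big((s')^2+s|s''|\big)\leqslant C\ep s,
\]
with $C$ independent of small $\ep$. By \eqref{Jacobi}, $|R-\lambda(\gamma_s)|\leqslant C\ep s$. If $\ep$ is small, then $R\geqslant\lambda+\frac12c_0s$ everywhere and $R=\lambda$ at $t=0$. This is (2).

The projection $\Sigma\times S^1\to(\Sigma,g_0)$ has Jacobian at most $e^{-s^2}$ on every tangent $n$-plane. Its restriction to a hypersurface $\Sigma'$ as in (3) has degree one mod $2$ and is therefore onto. By the area formula,
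\[
|\Sigma'|\geqslant\int_{\Sigma'}e^{-s^2}dA\geqslant|\Sigma|_{g_0}.
\]
Equality forces $s=0$ on $\Sigma'$, that is, $\Sigma'=\Sigma\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spheres}]
In case (1), \eqref{stab} gives $S_{g_0}\geqslant n(n-1)$. By Bishop's theorem $|\Sigma|\leqslant|S^n|$, with equality only for the unit sphere. For case (2) we use Proposition 3.1 of \cite{Me}, which makes no assumption on the Ricci curvature of $M$. It states that a closed, two-sided, stable minimal $\Sigma^4\subset M^5$, with $R_0:=\inf_MR>0$, satisfies
\[
\Big(\frac{R_0}{12}\Big)^2|\Sigma|\leqslant|S^4|+\frac1{12}\int_\Sigma|\mathring{Ric}_{g_0}|^2\,dA,
\]
and that in the case of equality $\Sigma$ is a round sphere. Equality in (2) thus forces $\Sigma$ to be round with $|\Sigma|=|S^4|$. In both cases $g_0$ is Einstein and $R\geqslant n(n-1)=S_{g_0}$, so Theorem \ref{mainthm} applies.
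\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Write $A_0:=|\Sigma|$, $S_0:=S_{g_0}$ and
\[
\Psi(A,\eta):=\frac1{2A}\Big\{S_0\Big(\frac{A_0}{A}\Big)^{2/n}-R_0-\frac{n+1}{n}\,\eta^2\Big\}.
\]
By \eqref{Jacobi}, the area $A_*$ and mean curvature $H_*$ of the slices of \eqref{Kottler} satisfy
\begin{equation}\label{modelode}
\frac{dA_*}{dV}=H_*,\qquad\frac{dH_*}{dV}=\Psi(A_*,H_*).
\end{equation}
We denote by $\av f$ the mean value of $f$ on a leaf, by $\|f\|:=\av{|f|^2}^{1/2}$ its normalised $L^2$ norm and by $\mathring B$ the trace-free part of $B$. Along any foliation,
\begin{equation}\label{mean}
\av f'=\av{\rd_tf}+\av{\rho H(f-\av f)}.
\end{equation}

Consider first the hypersurfaces equidistant from $\Sigma$. Their area satisfies $dA/dV=\av H$. If $H\equiv H_0$ on $\Sigma$, then \eqref{Jacobi} and \eqref{mean} also give
\[
\frac{d^2A}{dV^2}(0)=\Psi(A_0,H_0)-\frac1{2A_0}\av{|\mathring B|^2+R-R_0}.
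\]
So this foliation has $A(V)<A_*(V)$ for small $V>0$, unless $H=H_0$, $\mathring B=0$ and $R=R_0$ on $\Sigma$. From now on we assume these three conditions. By \eqref{Gauss}, $q_0:=Ric(\nu,\nu)+|B|^2$ is then constant on $\Sigma$.

A constant mean curvature foliation need not exist, since $q_0$ may be a nonzero eigenvalue of $-\Delta$. Instead we fix $K>\max\{q_0,0\}$ and solve
\[
\mathcal H(w)+Kw=H_0+(K-q_0)\tau
\]
for small $\tau$. The linearisation $-\Delta+K-q_0$ is invertible, and $\rd_\tau w=1$ at $\tau=0$. So the graphs of $w$ form a smooth foliation, which we reparametrise by $t\in[0,\ep]$ so that $\av\rho=1$. The enclosed volume then satisfies $V'=A$. If $\zeta$ is the signed distance from $\Sigma$, we have
\begin{equation}\label{gauge}
H=\mu(t)-K\zeta,\qquad\rd_tH=\mu'-K\rho\omega,\qquad\omega:=\sqrt{1-|\nabla\zeta|^2},
\end{equation}
where $\nabla$ is the gradient on the leaf. Since $\mu'(0)=K-q_0$, we may assume that $\mu'\geqslant c$. Put
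\begin{gather*}
\eta:=\av H,\qquad y:=H-\eta=-K(\zeta-\av\zeta),\qquad\tilde g_t:=(A_0/A)^{2/n}g_t,\\
P:=\|\rho-1\|,\qquad Y:=\|y\|,\qquad Z:=\|\tilde g_t-g_0\|,\\
D:=P^2+\|\mathring B\|^2+\av{R-R_0},\qquad G:=\int_0^tD.
\end{gather*}
The $L^2$ norms on the various leaves are uniformly equivalent. Since $0\leqslant1-\omega\leqslant|\nabla\zeta|^2$, inequality \eqref{GN} applied to $\zeta-\av\zeta$ gives
\begin{equation}\label{omega}
\|1-\omega\|\leqslant CY.
\end{equation}
Since $\av y=0$, \eqref{mean} gives
\begin{equation}\label{etaprime}
\eta'=\av{\rd_tH}+\eta\av{(\rho-1)y}+\av{\rho y^2}=\av{\rd_tH}+O(PY+Y^2).
\end{equation}

\medskip
\noindent\textbf{Claim 3: }$Y^2+Z^2\leqslant CtG$, and $\hat A:=Ae^{Y^2/(2K)}$ satisfies $d\hat A/dV=\eta+O(Y^2)$.

\begin{proof}[Proof of Claim 3]
By \eqref{gauge}, \eqref{omega} and \eqref{etaprime},
\begin{equation}\label{yprime}
\|\rd_ty+K(\rho-1)\|\leqslant CY.
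\end{equation}
As $y=0$ at $t=0$, Gronwall's inequality gives $Y\leqslant C\int_0^tP$, and so $Y^2\leqslant CtG$. Next,
\[
\rd_t\tilde g_t=(A_0/A)^{2/n}\Big\{2\rho\mathring B+\frac2n\big(\rho H-\av{\rho H}\big)g_t\Big\}
\]
has norm at most $C(\|\mathring B\|+P+Y)$. Hence $Z^2\leqslant CtG$ as well. Finally,
\[
\frac{A'}{A}=\av{\rho H}=\eta+\av{(\rho-1)y},\qquad
(Y^2)'=-2K\av{(\rho-1)y}+O(Y^2),
\]
where the second identity follows from \eqref{mean} and \eqref{yprime}. So $\hat A'/\hat A=\eta+O(Y^2)$, and the claim follows from $V'=A$ and $\hat A/A=1+O(Y^2)$.
\end{proof}

\noindent\textbf{Claim 4: }$\eta'\leqslant A\Psi(A,\eta)+CtG-cD$.

\begin{proof}[Proof of Claim 4]
Apply Lemma \ref{key}, with $\phi=1$ and $\lambda=S_0$, to the metric $\tilde g_t$, which has area $A_0$. After normalising the resulting function and scaling back to $g_t$, we obtain a function $u$, uniformly close to $1$, with
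\[
\av{u^2}=1,\qquad\|u-1\|\leqslant CZ,\qquad
\av{2|\nabla u|^2+S_{g_t}u^2}\leqslant S_0(A_0/A)^{2/n}+CZ^2.
\]
We have $H^2+|B|^2=\frac{n+1}{n}H^2+|\mathring B|^2$ and
\[
\av{u^2H^2}\geqslant\eta^2+2\eta\av{(u^2-1)y}\geqslant\eta^2-CYZ.
\]
Therefore \eqref{test} yields
\begin{equation}\label{upper}
\av{u^2\rho^{-1}\rd_tH}\leqslant A\Psi(A,\eta)-c\big(\|\mathring B\|^2+\av{R-R_0}\big)+C(Y^2+Z^2).
\end{equation}
On the other hand, \eqref{gauge} and $\av{u^2}=\av\rho=1$ give
\[
\av{u^2\rho^{-1}\rd_tH}-\av{\rd_tH}
=\mu'\big(\av{u^2\rho^{-1}}-1\big)+K\av{(u^2-\rho)(1-\omega)}.
\]
The last term is at least $-C(P+Z)Y$ by \eqref{omega}, while
\[
\av{u^2\rho^{-1}}-1=\av{(u-\rho)^2\rho^{-1}}-\|u-1\|^2\geqslant cP^2-CZ^2.
\]
Combining these with \eqref{etaprime} and \eqref{upper}, we obtain
\[
\eta'\leqslant A\Psi(A,\eta)-cD+C(PY+Y^2+Z^2).
\]
Young's inequality absorbs $PY$, and Claim 3 finishes the proof.
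\end{proof}

Now use $V$ as the parameter. This changes $t$ and $G$ only by factors bounded above and below. Since $\Psi(A,\eta)=\Psi(\hat A,\eta)+O(Y^2)$, Claims 3 and 4 and \eqref{modelode} show that $a:=\hat A-A_*$ and $b:=\eta-H_*$ satisfy the hypotheses of Lemma \ref{ode}. Here $\xi=1$, and $\beta_1,\beta_2$ are the averages of the partial derivatives of $\Psi$ along the segment from $(A_*,H_*)$ to $(\hat A,\eta)$. Hence, for small $V$,
\[
A(V)\leqslant\hat A(V)\leqslant A_*(V)-c\int_0^V(V-s)D(s)\,ds.
\]
If $A(V)=A_*(V)$ for some $V>0$, then $D$ vanishes on $[0,V]$. There $\rho=1$ and $R=R_0$, and $Z=0$ by Claim 3. So $g=dt^2+(A/A_0)^{2/n}g_0$ is a warped product with scalar curvature $R_0$ and initial mean curvature $H_0$. It is therefore the metric \eqref{Kottler}.
\end{proof}

\begin{rem}
If $T=0$, integrating the definition of $\kappa$ gives $\kappa=\lambda/n$. So \eqref{gradient} shows that the quasi-Einstein metrics are exactly the critical points of $\gamma\mapsto\lambda(\gamma)|\Sigma|_\gamma^{2/n}$. When $n=2$, this functional is at most $4\pi\chi(\Sigma)$, with equality precisely for constant curvature. That is how the Gauss-Bonnet theorem enters \cite{MM}. Theorems \ref{areadec}, \ref{mainthm} and \ref{converse} show that rigidity depends only on $g_0$ being a critical point, and not on its being a maximum.
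\end{rem}

\end{document}
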